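\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ud}{\mathrm{d}}
\newcommand{\va}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cR}{\mathcal{R}}
\allowdisplaybreaks

\begin{document}

\title{\textbf{Minimizers for the regional fractional Sobolev inequality on $C^1$ domains}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all $n\ge2$ and $\sigma\in(1/2,1)$ for which the sharp constant of the regional fractional Sobolev inequality on every bounded $C^1$ open set is smaller than that of the half-space, and hence attained. We also show that the curvature coefficient of Frank, Jin and Wang is positive, and we determine when the half-space constant is attained.
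\end{abstract}

\section{Introduction}

Let $n\ge2$, $1/2<\sigma<1$ and $q=\frac{2n}{n-2\sigma}$. For an open set $\Omega\subset\R^n$ put
\[
I_\Omega[u]=\iint_{\Omega\times\Omega}\frac{(u(x)-u(y))^2}{|x-y|^{n+2\sigma}}\,\ud x\,\ud y,\qquad
S_{n,\sigma}(\Omega)=\inf\big\{I_\Omega[u]:u\in C_c^\infty(\Omega),\ \|u\|_q=1\big\}.
\]
The form $I_\Omega$ generates the regional fractional Laplacian and the censored stable process \cite{BBC}. The constant $S_{n,\sigma}(\Omega)$ is positive \cite{DF}. We say that it is attained if there is a minimizer in the completion $\mathring H^\sigma(\Omega)$ of $C_c^\infty(\Omega)$. We abbreviate $S_+=S_{n,\sigma}(\R^n_+)$ and $S_*=S_{n,\sigma}(\R^n)$. The problem is of Br\'ezis--Nirenberg type \cite{BN}, because
\[
I_\Omega[u]=I_{\R^n}[u]-\int_\Omega W_\Omega u^2\,\ud x,\qquad W_\Omega(x)=2\int_{\R^n\setminus\Omega}\frac{\ud y}{|x-y|^{n+2\sigma}} .
\]
In particular $W_{\R^n_+}=\frac A\sigma x_n^{-2\sigma}$, where $A=\int_{\R^{n-1}}(1+|t|^2)^{-(n+2\sigma)/2}\,\ud t$.

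Frank, Jin and Xiong \cite[Theorems 1--4]{FJX} proved the following.
\begin{itemize}
\item If $n\ge4\sigma$, then $S_+<S_*$. Whenever $S_+<S_*$, the constant $S_+$ is attained.
\item If $\Omega$ is bounded with $C^1$ boundary and $S_{n,\sigma}(\Omega)<S_+$, then $S_{n,\sigma}(\Omega)$ is attained.
\item If $S_+$ is attained, then $S_{n,\sigma}(\Omega)<S_+$ for every bounded $\Omega\subset\R^n_+$ that contains a half-ball centered on $\partial\R^n_+$.
\end{itemize}
They asked for a larger class of sets satisfying $S_{n,\sigma}(\Omega)<S_+$. Fall and Temgoua \cite{FT} obtained this inequality for a bounded $C^1$ domain when $\sigma$ is close enough to $1/2$. Frank, Jin and Wang \cite{FJW} obtained it for $n\ge4$ and domains lying above an almost flat graph. They also showed that if $n\ge4$ and $\partial\Omega$ is $C^3$ near $a$, with mean curvature $H(a)$, then
\[
S_{n,\sigma}(\Omega)\le S_+-c\,\Gamma_0H(a)\lambda^{-1}+C\lambda^{-2\sigma}\quad\text{for large }\lambda .
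\]
Here
\[
\Gamma_0=\iint_{\R^n_+\times\R^n_+}\frac{(x_n-y_n)(|x'|^2-|y'|^2)(\Theta(x)-\Theta(y))^2}{|x-y|^{n+2\sigma+2}}\,\ud x\,\ud y,
\]
and $\Theta$ is a minimizer for $S_+$ that is radial in $x'$. They left the sign of $\Gamma_0$ open.

In this paper we determine exactly when the strict inequality holds for all bounded $C^1$ sets. The answer involves a threshold $\sigma_n$. Let
\[
P_\sigma(\beta)=\frac{|\Gamma(\frac12+\sigma+i\beta)|^2}{|\Gamma(\frac12+i\beta)|^2},\qquad
\lambda_\sigma=\frac{\Gamma(2\sigma)\sin\pi\sigma}{\pi},\qquad w_2(\beta)=\beta\tanh\pi\beta,\qquad w_3(\beta)=\beta^2 .
\]
For $n\in\{2,3\}$, $n/4<\sigma<1$ and $0<\lambda<P_\sigma(0)$ define
\begin{equation}\label{eq:F}
F_n(\sigma,\lambda)=\frac{(n-2\sigma)\Gamma(\sigma)^2}{\Gamma(n/2)^2}\int_0^\infty\frac{\lambda\,w_n(\beta)\,\ud\beta}{P_\sigma(\beta)(P_\sigma(\beta)-\lambda)} .
\end{equation}
By Lemma \ref{lem:F}, the equation $F_n(\sigma,\lambda_\sigma)=1$ has a unique solution $\sigma_n$, and $\frac23<\sigma_2<1$, $\frac34<\sigma_3<1$. For $n\ge4$ we set $\sigma_n=1$.

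\begin{thm}\label{thm:main}
Let $n\ge2$ and $1/2<\sigma<1$.
\begin{itemize}
\item[(i)] If $\sigma\le\sigma_n$, in particular if $n\ge4\sigma$, then every bounded open set $\Omega\subset\R^n$ with $C^1$ boundary satisfies $S_{n,\sigma}(\Omega)<S_+$, and $S_{n,\sigma}(\Omega)$ is attained.
\item[(ii)] If $\sigma>\sigma_n$, then there is a bounded open set $\Omega\subset\R^n$ with smooth boundary such that $S_{n,\sigma}(\Omega)=S_+$ and $S_{n,\sigma}(\Omega)$ is not attained.
\end{itemize}
\end{thm}

The set in (ii) is a ball together with finitely many concentric shells. For $\sigma$ near $1$ the ball alone is an example (Remark \ref{rem:ball}). Some boundary regularity is needed in (i) (Remark \ref{rem:rough}), and we do not know whether Lipschitz regularity suffices.

Part (i) follows from a local criterion. Our sign convention is that balls have positive mean curvature.

\begin{thm}\label{thm:local}
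Let $\sigma\le\sigma_n$, and let $\Omega$ be an open set whose boundary is $C^1$ near $a\in\partial\Omega$. Suppose that, near $a$, $\Omega$ is contained in a $C^2$ domain whose boundary passes through $a$ and has positive mean curvature there. Then $S_{n,\sigma}(\Omega)<S_+$.
\end{thm}

The proof uses the answer to the question of \cite{FJW}.

\begin{thm}\label{thm:gamma}
Let $\Theta$ be a minimizer for $S_+$ that is radial in $x'$. Then
\[
\Gamma_0=\frac{2A(n-2\sigma)}{(n+2\sigma)(2\sigma-1)}\int_{\R^n_+}x_n^{1-2\sigma}\Theta^2\,\ud x>0 .
\]
\end{thm}

The threshold $\sigma_n$ comes from the half-space.

\begin{thm}\label{thm:half}
If $\sigma<\sigma_n$, then $S_+<S_*$ and $S_+$ is attained. If $\sigma\ge\sigma_n$, then $S_+=S_*$ and $S_+$ is not attained.
\end{thm}

Musina and Nazarov \cite[Section 3]{MN} conjectured that for $2\sigma<n<4\sigma$ the Sobolev inequality on $\R^n_+$ with a potential $\lambda x_n^{-2\sigma}$ never has a minimizer. Theorem \ref{thm:half} shows that this fails for $n=2,3$. Chen and Chen \cite{CC} asked for the optimal threshold in $\lambda$. Proposition \ref{prop:mass} gives it for $n=2$, $\frac23\le\sigma<1$ and for $n=3$, $\frac34<\sigma<1$.

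Up to a positive factor, $F_n-1$ is the regular part of a Green function on the diagonal. Its sign is known to govern low-dimensional critical problems; see Druet \cite{Dr} and, in the fractional case, De Nitti and K\"onig \cite{DK}. To prove $S_+=S_*$ we follow the strategy of Benguria, Frank and Loss \cite{BFL} and bound the Green function by the Riesz kernel. Our test functions for Theorem \ref{thm:local} are those of \cite{FJX,FJW}, with the Green function replacing $\Theta$ when $\sigma=\sigma_n$. On a $C^1$ boundary, the error in the energy expansion need not be smaller than the curvature term. We therefore use the test functions at all points and scales simultaneously. If none of them works, the boundary is an approximately superharmonic graph, and a maximum principle gives a contradiction.

Section \ref{sec:half} contains the proof of Theorem \ref{thm:half}. Theorems \ref{thm:gamma}, \ref{thm:local} and \ref{thm:main}(i) are proved in Section \ref{sec:strict}, and Theorem \ref{thm:main}(ii) in Section \ref{sec:counter}. The integral estimates for $\Theta$ are in Appendix \ref{sec:app}.

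\section{The half-space}\label{sec:half}

The product formula for $\Gamma$ shows that $P_\sigma$ is increasing on $[0,\infty)$. Moreover $P_\sigma(\beta)\sim\beta^{2\sigma}$ at infinity, so the integral in \eqref{eq:F} converges.

\begin{lem}\label{lem:F}
We have $\lambda_\sigma<P_\sigma(0)$. For $n=2,3$ the function $F_n(\sigma,\lambda_\sigma)$ is continuous and strictly decreasing on $(n/4,1)$, and tends to $0$ as $\sigma\to1$. Moreover, $F_3(\sigma,\lambda_\sigma)\to\infty$ as $\sigma\to\frac34$, and $F_2(\frac23,\lambda_{2/3})>1$.
\end{lem}

\begin{proof}
In this proof $\psi=\Gamma'/\Gamma$. The series for $\psi$ gives
\[
\partial_\sigma\log P_\sigma(\beta)=2\operatorname{Re}\psi(\tfrac12+\sigma+i\beta)\ge2\psi(\tfrac12+\sigma).
\]
Hence $\Gamma(\sigma)^2/P_\sigma(\beta)$ decreases in $\sigma$. With $s=\sigma-\frac12$ we also get
\[
\partial_\sigma\log\frac{P_\sigma(\beta)}{\lambda_\sigma}\ge2\psi(1+s)-2\psi(1+2s)+\pi\tan\pi s\ge-\frac{\pi^2}3s+\pi^2s>0 .
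\]
Since $P_{1/2}(0)=\lambda_{1/2}=1/\pi$, we have $\lambda_\sigma<P_\sigma(0)$. It also follows that
\[
(n-2\sigma)\cdot\frac{\Gamma(\sigma)^2}{P_\sigma(\beta)}\cdot\frac1{P_\sigma(\beta)/\lambda_\sigma-1}
\]
is strictly decreasing in $\sigma$. Continuity and the two limits follow by dominated and monotone convergence, because $\lambda_1=0$ and the integral diverges for $n=3$, $\sigma=\frac34$.

For the last claim, note that $\operatorname{Re}\psi'$ is bounded and harmonic in $\{\operatorname{Re}z>\frac12\}$, and equals $\pi^2/(2\cosh^2\pi y)$ at $\frac12+iy$. It is therefore positive, and $P_\sigma(\beta)$ is log-convex in $\sigma$ (cf.\ \cite{AR}). Write $t=\beta^2$. We have $P_{1/2}=\beta\coth\pi\beta$, $P_1=t+\frac14$ and $\sinh^2y\ge y^2+y^4/3$. Thus
\[
P_{2/3}^3\le P_{1/2}^2P_1\le\Big(t+\frac1{9.86+32.4\,t}\Big)\Big(t+\frac14\Big)\le(t+0.15)^2\qquad\text{for }t\ge\tfrac1{12}.
\]
The last inequality is equivalent to $1.62\,t^2+0.222\,t\ge0.02815$. Since $\int_0^\infty(1-\tanh\pi\sqrt t)\,\ud t=\frac1{12}$, every decreasing $f\ge0$ satisfies $\int_0^\infty f(t)\tanh\pi\sqrt t\,\ud t\ge\int_{1/12}^\infty f(t)\,\ud t$. With $\lambda=\lambda_{2/3}$ and $u=(t+0.15)^{1/3}$ we obtain
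\[
F_2(\tfrac23,\lambda)\ge\Gamma(\tfrac23)^2\lambda\int_{(7/30)^{1/3}}^\infty\frac{\ud u}{u^2-\lambda}
=\Gamma(\tfrac23)^2\sqrt\lambda\,\operatorname{artanh}\frac{\sqrt\lambda}{(7/30)^{1/3}} .
\]
Here $\Gamma(\frac23)^2>1.833$, $\sqrt\lambda>0.4959$, $(7/30)^{1/3}<0.616$ and $\operatorname{artanh}0.805>1.11$. So the right side exceeds $1.008$.
\end{proof}

Let $b=\frac n2-\sigma$ and $c_*=\frac{4^\sigma\sigma\Gamma(n/2+\sigma)}{2\pi^{n/2}\Gamma(1-\sigma)}$, so that $c_*I_{\R^n}$ is the form of $(-\Delta)^\sigma$. Put $\cS=c_*S_*$ and
\[
\cE_\lambda[u]=c_*I_{\R^n}[u]-\lambda\int_{\R^n_+}x_n^{-2\sigma}u^2\,\ud x,\qquad u\in\mathring H^\sigma(\R^n_+).
\]
Since $c_*A/\sigma=\lambda_\sigma$, we have $\cE_{\lambda_\sigma}=c_*I_{\R^n_+}$. Let $\cR$ be the Riesz kernel, that is, the kernel of $(-\Delta)^{-\sigma}$ on $\R^n$, and let $q'=q/(q-1)$. By Lieb's theorem \cite{Lieb},
\begin{equation}\label{eq:HLS}
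\langle f,\cR*f\rangle\le\cS^{-1}\|f\|_{q'}^2,
\end{equation}
with equality exactly for multiples, translates and dilates of $(1+|x|^2)^{-(n+2\sigma)/2}$.

We view $\R^n_+$ as the hyperbolic space $\mathbb H^n$. The distance $\rho$ is given by $\xi:=\sinh^2\frac\rho2=\frac{|x-y|^2}{4x_ny_n}$. Let $\mathcal A=(-\Delta_{\mathbb H}-\frac{(n-1)^2}4)^{1/2}$. By Lu and Yang \cite[Theorem 1.7]{LY},
\[
x_n^{n/2+\sigma}(-\Delta)^\sigma(x_n^{-b}v)=P_\sigma(\mathcal A)v\qquad\text{for }v\in C_c^\infty(\R^n_+).
\]
So $\cE_\lambda[u]$ is the form of $P_\sigma(\mathcal A)-\lambda$ in $L^2(\mathbb H^n)$, evaluated at $x_n^bu$. For $0\le\lambda<P_\sigma(0)$, the Green function $G_\lambda(x,y)$ of $\cE_\lambda$ is thus $(x_ny_n)^{-b}$ times the kernel of $(P_\sigma(\mathcal A)-\lambda)^{-1}$. M.~Riesz's formula (see \cite{BGR} and apply a Kelvin transform) states that
\[
G_0(x,y)=\frac{\Gamma(n/2)}{4^\sigma\pi^{n/2}\Gamma(\sigma)^2}\,|x-y|^{2\sigma-n}\int_0^{1/\xi}\frac{t^{\sigma-1}\,\ud t}{(1+t)^{n/2}} .
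\]
The same expression with the integral over $(0,\infty)$ is $\cR(x-y)$. Substituting $t=1/(\xi s)$ gives $\cR-G_0=m_0(x_ny_n)^{-b}\Phi(\xi)$, where
\[
\Phi(\xi)=b\int_0^1\frac{s^{b-1}\,\ud s}{(1+\xi s)^{n/2}},\qquad m_0=\frac{\Gamma(n/2)}{(4\pi)^{n/2}\Gamma(\sigma)^2\,b}.
\]
The Neumann series shows that $G_\lambda\ge0$.

Now let $n\in\{2,3\}$ and $\sigma>n/4$. Let $\varphi_\beta$ be the spherical functions of $\mathbb H^n$, so that $\varphi_\beta(0)=1$, $|\varphi_\beta|\le\varphi_0$, $\varphi_0>0$ and $(\Delta_{\mathbb H}+\frac{(n-1)^2}4)\varphi_0=0$. The Plancherel measure is $\frac{2}{(4\pi)^{n/2}\Gamma(n/2)}w_n(\beta)\,\ud\beta$; see \cite{He}. The function $\frac1{P_\sigma-\lambda}-\frac1{P_\sigma}$ is positive and integrable for this measure. The inversion formula therefore gives
\begin{equation}\label{eq:G}
G_\lambda(x,y)=\cR(x-y)+m_0(x_ny_n)^{-b}\big(K(\rho)-\Phi(\xi)\big),
\end{equation}
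where $K$ is continuous, $K(0)=F_n(\sigma,\lambda)$ and $K\le F_n(\sigma,\lambda)\varphi_0$.

\begin{lem}\label{lem:phi}
If $n=2$ and $\sigma\ge\frac23$, or if $n=3$ and $\sigma>\frac34$, then $\varphi_0(\rho)\le\Phi(\xi)$.
\end{lem}

\begin{proof}
On radial functions $\Delta_{\mathbb H}=\xi(1+\xi)\partial_\xi^2+n(\xi+\frac12)\partial_\xi$. Differentiating $\xi\Phi'+b\Phi=b(1+\xi)^{-n/2}$, we find
\[
\Delta_{\mathbb H}\Phi=-\tfrac{nb}2\Phi-(1-\sigma)(1+\xi)\Phi'.
\]
The substitution $\tau=s(1+\xi)/(1+\xi s)$ shows that $-(1+\xi)\Phi'/\Phi$ is $\frac n2$ times the mean of $\tau\in(0,1)$ with respect to the weight $\tau^{b-1}(1+\xi-\xi\tau)^{\sigma-1}$. The second factor of the weight increases in $\tau$, so this mean is at least $\frac b{b+1}$. Hence
\[
\Delta_{\mathbb H}\Phi\ge-\frac{n^2b}{4(b+1)}\Phi\ge-\frac{(n-1)^2}4\Phi ,
\]
because $b\le\frac13$ if $n=2$ and $b<\frac34$ if $n=3$. It follows that $\sinh^{n-1}\rho\ \varphi_0^2\,\partial_\rho(\Phi/\varphi_0)$ is nondecreasing. It vanishes at $\rho=0$, where $\Phi=\varphi_0=1$, and the lemma follows.
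\end{proof}

Let $U_j$ be the multiple of $(j^{-2}+|x-e_n|^2)^{-(n+2\sigma)/2}$ with integral $1$, and let $f_j=U_j1_{B_{1/8}(e_n)}$.

\begin{prop}\label{prop:mass}
Let $n\in\{2,3\}$, $n/4<\sigma<1$ and $0<\lambda<P_\sigma(0)$.
\begin{itemize}
\item[(a)] The functions $u_j=G_\lambda f_j$ satisfy $\limsup_j\big(\cE_\lambda[u_j]-\cS\|u_j\|_q^2\big)\le m_0(1-F_n(\sigma,\lambda))$.
\item[(b)] If $F_n(\sigma,\lambda)\le1$ and $\sigma\ge\frac23$, then $\cE_\lambda[u]>\cS\|u\|_q^2$ for all nonzero $u\in\mathring H^\sigma(\R^n_+)$.
\end{itemize}
\end{prop}

\begin{proof}
(a) Since $U_j$ is optimal in \eqref{eq:HLS},
\[
0\le\cS^{-1}\|f_j\|_{q'}^2-\langle f_j,\cR*f_j\rangle\le2\langle U_j-f_j,\cR*U_j\rangle\le Cj^{-2\sigma}.
\]
Let $E_j=\cE_\lambda[u_j]=\langle f_j,u_j\rangle$. By \eqref{eq:G}, $\cS^{-1}\|f_j\|_{q'}^2-E_j\to m_0(1-F_n(\sigma,\lambda))$, while $\|f_j\|_{q'}\to\infty$. H\"older's inequality gives $\|u_j\|_q\ge E_j/\|f_j\|_{q'}$. Hence
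\[
\cE_\lambda[u_j]-\cS\|u_j\|_q^2\le\frac{\cS E_j}{\|f_j\|_{q'}^2}\big(\cS^{-1}\|f_j\|_{q'}^2-E_j\big),
\]
and the first factor on the right tends to $1$.

(b) By \eqref{eq:G} and Lemma \ref{lem:phi}, $0\le G_\lambda\le\cR$. For bounded $f$ with compact support in $\R^n_+$ we get
\[
\langle f,u\rangle^2\le\cE_\lambda[u]\langle f,G_\lambda f\rangle\le\cE_\lambda[u]\langle|f|,\cR*|f|\rangle .
\]
Let $f$ run through truncations of $|u|^{q-2}u$. The inequality \eqref{eq:HLS} is strict for $|u|^{q-1}$, which vanishes on a half-space. This proves (b).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:half}]
The case $n\ge4\sigma$ is in \cite{FJX}. Otherwise we apply Lemma \ref{lem:F} and Proposition \ref{prop:mass} with $\lambda=\lambda_\sigma$. If $\sigma<\sigma_n$, part (a) gives $S_+<S_*$, so $S_+$ is attained by \cite{FJX}. If $\sigma\ge\sigma_n$, use part (b) and the general bound $S_{n,\sigma}(\Omega)\le S_*$.
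\end{proof}

We end this section by comparing balls with the half-space. Let $V_R(x)=\big(2R/\big|R^2-|x|^2\big|\big)^{2\sigma}$. A Kelvin transform that maps $\partial B_R$ to $\{x_n=0\}$ preserves $I_{\R^n}[u]$ and $\|u\|_q$, and turns $\int V_Ru^2$ into $\int|x_n|^{-2\sigma}u^2$. Therefore, if $U$ is the unit ball or its exterior,
\begin{equation}\label{eq:mob}
I_U[u]\ge S_+\|u\|_q^2+\int_U\big(\tfrac A\sigma V_1-W_U\big)u^2\,\ud x .
\end{equation}

\begin{lem}\label{lem:ball}
Let $U$ be the unit ball (upper sign) or its exterior (lower sign). As $\delta=\operatorname{dist}(x,\partial U)\to0$,
\[
W_U(x)-\tfrac A\sigma V_1(x)=\Big(\pm A\,\frac{n-2\sigma}{2\sigma-1}+o(1)\Big)\delta^{1-2\sigma}.
\]
\end{lem}

\begin{proof}
Choose coordinates in which $x=\delta e_n$ and $U$ is locally the region above the graph of $h(y')=\pm(1-\sqrt{1-|y'|^2})$. Then
\[
W_U(x)-\tfrac A\sigma\delta^{-2\sigma}=2\int_{|y'|<1/2}\int_0^{h(y')}\frac{\ud y_n\,\ud y'}{|x-y|^{n+2\sigma}}+O(1).
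\]
In this region $|x-y|\ge c(\delta+|y'|)$. Put $y'=\delta t$. By dominated convergence, $\delta^{2\sigma-1}$ times the right side tends to
\[
\pm\int_{\R^{n-1}}|t|^2(1+|t|^2)^{-(n+2\sigma)/2}\,\ud t=\pm\frac{n-1}{2\sigma-1}A .
\]
Finally, $V_1=\delta^{-2\sigma}(1\pm\sigma\delta+O(\delta^2))$.
\end{proof}

\section{The strict inequality}\label{sec:strict}

In this section $\sigma\le\sigma_n$ and $d=n-1$. We fix $1<\gamma<2\sigma$ and $0<\eta<\min\{2\sigma-1,2-2\sigma\}$. We treat two cases together.

\emph{Case A: $\sigma<\sigma_n$.} Let $\Theta\ge0$ be a minimizer for $S_+$ with $\|\Theta\|_q=1$. By \cite[Theorem 1.3]{FJW} we may take it radial in $x'$. Set $\Theta_j=\Theta$, $\chi=0$ and $O_s=\emptyset$.

\emph{Case B: $\sigma=\sigma_n$.} Let $\Theta=G_{\lambda_\sigma}(\cdot,e_n)$, $\Theta_j=G_{\lambda_\sigma}f_j$ and $O_s=B_s(e_n)$. Let $\chi\in C_c^\infty(O_{1/2})$ be radial about $e_n$, with $0\le\chi\le1$ and $\chi=1$ on $O_{3/8}$. By \eqref{eq:G} and $n<4\sigma$, we have $\Theta_j\to\Theta$ in $L^2(O_{1/2})$ and pointwise off $e_n$. Since $\Theta\notin L^q$, we have $\|\Theta_j\|_q\to\infty$.

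In both cases, using Proposition \ref{prop:mass}(a) in Case B,
\begin{equation}\label{eq:deficit}
\limsup_{j\to\infty}\big(I_{\R^n_+}[\Theta_j]-S_+\|\Theta_j\|_q^2\big)\le0 .
\end{equation}
On $(\R^n_+\times\R^n_+)\setminus(O_{3/8}\times O_{3/8})$ consider the measure
\[
\ud\mu=\frac{(\Theta(x)-\Theta(y))^2}{|x-y|^{n+2\sigma}}\,\ud x\,\ud y ,
\]
and define $\mu_j$ in the same way from $\Theta_j$. Let $\nu$ be the sum of $\mu$ and the image of $1_{O_{1/2}}(x)\mu$ under $(x,y)\mapsto(x,0)$. For $f$ on $\R^d$ put $\tilde f(x)=(1-\chi(x))(f(x')-f(0))$ and
\begin{gather*}
\cL f=\iint\Big(\frac{(x_n-y_n)(\tilde f(x)-\tilde f(y))}{|x-y|^2}-\frac{\partial_n\tilde f(x)+\partial_n\tilde f(y)}{n+2\sigma}\Big)\ud\mu,\\
[f](x,y)=\frac{|f(x')-f(y')|}{|x-y|},\qquad Tf=\iint[f]\,\ud\nu,\qquad Qf=\iint[f]^2\,\ud\nu .
\end{gather*}
The product rule gives
\begin{equation}\label{eq:tilde}
\frac{|\tilde f(x)-\tilde f(y)|}{|x-y|}+|\partial_n\tilde f(x)|+|\partial_n\tilde f(y)|\le[f](x,y)+C1_{O_{1/2}}(x)[f](x,0)+C1_{O_{1/2}}(y)[f](y,0).
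\end{equation}
Hence $|\cL f|\le CTf$. In Case A, $\cL(|x'|^2)=\Gamma_0$.

For a Lipschitz function $h$ on $\R^d$ we write $h_{z,r}(x')=(h(z+rx')-h(z))/r$ and define the finite quantities
\[
M(h)=\sup_{R\ge1}\frac1{R^{d+1+\gamma}}\int_{B_R}|h|,\qquad
N(h)=\sup_{R\ge1}\ \sup_{0<|t|\le R}\frac{|t|^{\eta-1}}{R^{d+\gamma+\eta}}\int_{B_R}|h(z+t)-h(z)|\,\ud z .
\]
Finally, let $\ell=\ell(x,y)=1+|x|+|y|$. The following estimates are proved in Appendix \ref{sec:app}.

\begin{prop}\label{prop:tech}
\begin{itemize}
\item[(a)] Uniformly in $j$, for $x\in\R^n_+\setminus O_{1/4}$,
\[
\Theta_j(x)+x_n|\nabla\Theta_j(x)|\le Cx_n^{2\sigma-1}(1+|x|)^{2-n-2\sigma}.
\]
\item[(b)] $\iint\ell^\gamma\,\ud\nu\le\iint\ell^{\gamma+\eta}|x-y|^{-\eta}\,\ud\nu<\infty$, and $\mu_j\to\mu$ in total variation.
\item[(c)] If $h$ is Lipschitz, $\Lambda\ge1$ and $0<r\le1/\Lambda$, then
\[
\int_{B_6}\iint_{\{\ell\ge\Lambda\}}[h_{z,r}]\,\ud\nu\,\ud z\le C\Lambda^{-\gamma-\eta}r^{-\eta}\big(M(h)+N(h)\big).
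\]
\end{itemize}
\end{prop}

We will use the localization inequality
\begin{equation}\label{eq:ims}
I_\Omega[u\cos\omega]+I_\Omega[u\sin\omega]\le I_\Omega[u]+\iint_{\Omega\times\Omega}|u(x)u(y)|\frac{(\omega(x)-\omega(y))^2}{|x-y|^{n+2\sigma}}\,\ud x\,\ud y ,
\end{equation}
which follows by expanding the squares.

Let $h(0)=0$, and let the Lipschitz constant of $h$ be smaller than a sufficiently small fixed number. Put $D=\{x_n>h(x')\}$ and suppose that $\Omega\cap B_{r_0}=D\cap B_{r_0}$. Given $z$ and $r$, set $f=h_{z,r}$, $p=(z,h(z))$ and $\Psi(x)=x+\tilde f(x)e_n$. By \eqref{eq:tilde}, the map $p+r\Psi$ is bi-Lipschitz from $\R^n_+$ onto $D$. Define
\[
u_j(p+r\Psi(x))=r^{-b}\Theta_j(x),\qquad v_j=u_j\cos\omega,
\]
where $\omega$ is a fixed smooth function equal to $0$ on $B_{r_0/4}$ and to $\pi/2$ outside $B_{r_0/2}$. Approximating $\Theta_j$ by functions in $C_c^\infty(\R^n_+)$ shows that $v_j\in\mathring H^\sigma(\Omega)$.

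\begin{prop}\label{prop:exp}
If $r+|z|$ is small enough, then
\[
\limsup_{j\to\infty}\big(I_\Omega[v_j]-S_+\|v_j\|_q^2\big)\le-(n+2\sigma)\cL h_{z,r}+CQh_{z,r}+C'r^\gamma .
\]
The constant $C'$ may depend on $r_0$, but $C$ is independent of $h$, $r_0$ and $\Omega$.
\end{prop}

\begin{proof}
The Jacobian of $\Psi$ is $J=1+\partial_n\tilde f$, and $\Psi$ is the identity on $O_{3/8}$. Hence
\[
I_D[u_j]=I_{\R^n_+}[\Theta_j]+\iint\Big(\frac{J(x)J(y)|x-y|^{n+2\sigma}}{|\Psi(x)-\Psi(y)|^{n+2\sigma}}-1\Big)\ud\mu_j .
\]
The integrand is bounded. By Proposition \ref{prop:tech}(b), Taylor's formula and \eqref{eq:tilde}, the integral converges to $-(n+2\sigma)\cL f+O(Qf)$.

Outside the image of $O_{1/4}$, Proposition \ref{prop:tech}(a) gives $u_j^2\le Cr^\gamma|x-p|^{2\sigma-n-\gamma}$. The integral of $u_j^2$ over that image is $O(r^{2\sigma})$. Thus
\[
\int_Du_j^2(1+|x|)^{-n-2\sigma}\,\ud x+\int_{D\setminus B_{r_0/4}}u_j^q\,\ud x\le C'r^\gamma .
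\]
We have $I_\Omega[v_j]\le I_D[v_j]+C'\int v_j^2$. Together with \eqref{eq:ims} and $2u_j(x)u_j(y)\le u_j(x)^2+u_j(y)^2$, this yields $I_\Omega[v_j]\le I_D[u_j]+C'r^\gamma$.

In Case A we have $J=1$, so $\|v_j\|_q^2\ge1-C'r^\gamma$. In Case B we have $\|v_j\|_q^q=\|\Theta_j\|_q^q+O(1)$ and $\|\Theta_j\|_q\to\infty$, so $\|v_j\|_q^2=\|\Theta_j\|_q^2+o(1)$. Now use \eqref{eq:deficit}.
\end{proof}

The next proposition contains Theorem \ref{thm:gamma}, since by Theorem \ref{thm:half} a minimizer exists only in Case A, and minimizers do not change sign.

\begin{prop}\label{prop:pos}
$\displaystyle\cL(|x'|^2)=\frac{2A(n-2\sigma)}{(n+2\sigma)(2\sigma-1)}\int_{\R^n_+}x_n^{1-2\sigma}\Theta^2\,\ud x\in(0,\infty)$.
\end{prop}

\begin{proof}
The integral is finite by Proposition \ref{prop:tech}(a). Apply Proposition \ref{prop:exp} with $z=0$ to a unit ball and to its exterior. Thus $h=\pm(1-\sqrt{1-|x'|^2})$ in a small ball, and we extend $h$ by a constant. Then $[h_{0,r}]\le C\min\{1,r\ell\}$. By Proposition \ref{prop:tech}(b),
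\[
Qh_{0,r}=O(r^\gamma),\qquad r^{-1}\cL h_{0,r}\to\pm\tfrac12\cL(|x'|^2)\quad\text{as }r\to0.
\]
For a lower bound, insert $v_j$ in \eqref{eq:mob}, let $j\to\infty$ and change variables to $\R^n_+$. The distance of $r\Psi(x)$ from the sphere, divided by $r$, is at least $cx_n$ on the support of the integrand and tends to $x_n$. By Lemma \ref{lem:ball} and dominated convergence,
\[
\liminf_{j\to\infty}\big(I_\Omega[v_j]-S_+\|v_j\|_q^2\big)\ge\mp rA\,\frac{n-2\sigma}{2\sigma-1}\int_{\R^n_+}x_n^{1-2\sigma}\Theta^2\,\ud x+o(r).
\]
Compare the two bounds, divide by $r$ and let $r\to0$. The two choices of sign give opposite inequalities, hence the identity.
\end{proof}

The functional $\cL$ is invariant under $O(d)$. It therefore vanishes on affine functions, and on every quadratic polynomial $g$ it is given by
\begin{equation}\label{eq:lap}
\cL g=c_{\cL}\Delta g,\qquad c_{\cL}=\cL(|x'|^2)/(2d)>0 .
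\end{equation}
We now prove an approximate mean value inequality. Fix a smooth radial function $\phi$ on $\R^d$ with integral $1$ that is positive in $B_1$ and zero outside. Put $\psi(x)=\int_{|x|}^\infty t\phi(t)\,\ud t$. With the notation $\phi_s=s^{-d}\phi(\cdot/s)$, the identity $\nabla\psi=-x\phi$ gives
\begin{equation}\label{eq:ds}
\partial_s\phi_s=s\,\Delta\psi_s .
\end{equation}

\begin{prop}\label{prop:mv}
There are positive constants $\va_0,\kappa,C$ with the following property. Let $h$ be Lipschitz on $\R^d$, $0<\va\le\va_0$ and $\tau\ge0$. Suppose that
\begin{equation}\label{eq:H}
\cL h_{z,r}\le\va\,Th_{z,r}+\tau(r+|z|)^\gamma\qquad\text{for all }z\in\R^d,\ r>0 .
\end{equation}
Then, for $0<\delta<1$,
\[
(\phi_\delta*\phi_1*h)(0)-(\phi_\delta*\phi_\delta*h)(0)\le C\delta^{-d}\va^\kappa\big(M(h)+\tau/\va\big).
\]
\end{prop}

\begin{proof}
Write $M=M(h)+\tau/\va$ and $N=N(h)$.

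\emph{Step 1: a one-sided bound for the Laplacian.} Let $0<s\le1$ and $g=\psi_s*h$. Since derivatives of $\psi_s$ have mean zero, for $k=1,2,3$ we have
\[
\sup_{B_s(z)}|\nabla^kg|\le Cs^{-d-k}\int_{|t|\le2s}|h(z+t)-h(z)|\,\ud t .
\]
Therefore
\begin{equation}\label{eq:der}
\int_{B_4}\sup_{B_s(z)}|\nabla^kg|\,\ud z\le Cs^{1-\eta-k}N .
\end{equation}
The same bound holds for $\phi_s*h$.

Let $\Lambda=\va^{-1/(\gamma+\eta)}$ and $r=s/\Lambda$, so that $\va r^{-\eta}=\Lambda^{-\gamma}s^{-\eta}$. Convolve \eqref{eq:H} with $\psi_s$ in $z$ and apply Proposition \ref{prop:tech}(c) with $1$ in place of $\Lambda$. This gives
\[
\int_{B_4}(\cL g_{z,r})_+\,\ud z\le C\va r^{-\eta}(M+N)+C\tau\le C\Lambda^{-\gamma}s^{-\eta}(M+N).
\]
Let $p_z(x')=\nabla g(z)\cdot x'+\frac r2\,x'\cdot\nabla^2g(z)x'$. By \eqref{eq:lap}, $\cL p_z=c_{\cL}\,r\Delta g(z)$. Taylor's formula and the triangle inequality give
\[
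[g_{z,r}-p_z]\le\begin{cases}Cr^2\ell^2\sup_{B_s(z)}|\nabla^3g|&\text{if }\ell<\Lambda,\\[2pt]
[g_{z,r}]+|\nabla g(z)|+r\ell\,|\nabla^2g(z)|&\text{if }\ell\ge\Lambda .\end{cases}
\]
By \eqref{eq:der}, each term other than $[g_{z,r}]$ has integral over $z\in B_4$ at most $C(\ell/\Lambda)^\gamma s^{-\eta}N$. Moreover $[g_{z,r}]\le(\psi_s*[h_{\cdot,r}])(z)$. Parts (b) and (c) of Proposition \ref{prop:tech} now give
\[
\int_{B_4}T(g_{z,r}-p_z)\,\ud z\le C\Lambda^{-\gamma}s^{-\eta}(M+N).
\]
Since $|\cL|\le CT$, we conclude, with $\kappa=\frac{\gamma-1}{\gamma+\eta}$, that
\begin{equation}\label{eq:plus}
\int_{B_4}(\Delta\psi_s*h)_+\le C\va^\kappa s^{-1-\eta}(M+N),\qquad0<s\le1 .
\end{equation}

\emph{Step 2: $N\le CM$.} Let $0\le\zeta\in C_c^\infty(B_4)$ equal $1$ on $B_2$. The identity
\[
\int\zeta|\Delta g|=2\int\zeta(\Delta g)_+-\int g\Delta\zeta
\]
and \eqref{eq:plus} give $\int_{B_2}|\Delta\psi_s*h|\le Cs^{-1-\eta}(M+\va^\kappa N)$. Integrating \eqref{eq:ds}, we obtain
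\[
\int_{B_2}|h-\phi_s*h|\le Cs^{1-\eta}(M+\va^\kappa N).
\]
Let $k\ge1$, $|t|\le1/k$ and $s=k|t|$. The last bound and \eqref{eq:der} for $\phi_s*h$ imply
\begin{equation}\label{eq:N1}
|t|^{\eta-1}\int_{B_1}|h(z+t)-h(z)|\,\ud z\le CkM+C(k\va^\kappa+k^{-\eta})N .
\end{equation}
For $1/k\le|t|\le1$ this holds by the definition of $M$.

For $R\ge1$, the function $h(R\,\cdot)/R$ satisfies \eqref{eq:H} with $\tau R^\gamma$ in place of $\tau$. Its quantities $M$ and $N$ are at most $R^\gamma M$ and $R^\gamma N$. Apply \eqref{eq:N1} to it, divide by $R^\gamma$, and take the supremum over $t$ and $R$. We get
\[
N\le CkM+C(k\va^\kappa+k^{-\eta})N.
\]
Since $N<\infty$, choosing $k$ large and then $\va_0$ small gives $N\le CM$.

\emph{Step 3.} By \eqref{eq:ds}, the difference to be estimated equals $\int_\delta^1s\,(\phi_\delta*\Delta\psi_s*h)(0)\,\ud s$. By \eqref{eq:plus} and Step 2, it is at most $C\delta^{-d}\va^\kappa M$.
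\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
Choose coordinates so that $a=0$ and, near $0$, $\Omega$ is the region above the graph of a $C^1$ function $h$ with $h(0)=0$ and $\nabla h(0)=0$. By hypothesis there are $c_1>0$ and a harmonic quadratic form $h_0$ with $h-h_0\ge c_1|x'|^2$ near $0$. In particular $|h|\le C_1(h-h_0)$ near $0$. Since $h_0$ has zero spherical means, every radial $k\ge0$ supported near $0$ satisfies
\begin{equation}\label{eq:rad}
\int kh\ge C_1^{-1}\int k|h|,\qquad\int kh\ge c_1\int k|x'|^2 .
\end{equation}

Suppose that $S_{n,\sigma}(\Omega)\ge S_+$, and let $0<\va\le\va_0$. By changing $h$ outside a small ball we can make its Lipschitz constant as small as we wish. The left side in Proposition \ref{prop:exp} is nonnegative, and $Qh_{z,r}\le\operatorname{Lip}(h)\,Th_{z,r}$. So \eqref{eq:H} holds for small $r+|z|$, with some $\tau$. Since $\cL h_{z,r}$ is bounded, it holds for all $z$ and $r$ after increasing $\tau$.

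Next we select a scale. The function $m(R)=R^{-d-1}\int_{B_R}|h|$ is continuous and bounded. By \eqref{eq:rad}, $m(R)\ge c_2R$ for small $R$. Let $\vartheta(t)=\max\{t^\gamma,t^{-1/2}\}$. For small $l>0$, let $R_0$ maximize $m(R)/\vartheta(R/l)$ over $R>0$. Since $\vartheta$ is submultiplicative,
\begin{equation}\label{eq:scale}
m(tR_0)\le\vartheta(t)\,m(R_0)\qquad\text{for all }t>0 .
\end{equation}
Comparison with $R=l$ gives $(R_0/l)^\gamma\le C/l$, so $R_0\to0$ as $l\to0$. We may therefore assume that \eqref{eq:rad} applies in $B_{4R_0}$ and that $\tau(2R_0)^\gamma\le\va\,m(R_0)$.

The function $\hat h=h(2R_0\,\cdot)/(2R_0)$ satisfies \eqref{eq:H} with $\va\,m(R_0)$ in place of $\tau$. By \eqref{eq:scale}, $M(\hat h)\le2^\gamma m(R_0)$. For $\delta\le\frac14$, the radial function $\phi_\delta*\phi_1$ is bounded below on $B_{1/2}$, uniformly in $\delta$. Hence \eqref{eq:rad} and \eqref{eq:scale} give
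\[
(\phi_\delta*\phi_1*\hat h)(0)\ge c\,m(R_0),\qquad
(\phi_\delta*\phi_\delta*\hat h)(0)\le C\delta\,m(4\delta R_0)\le C\delta^{1/2}m(R_0).
\]
Proposition \ref{prop:mv} now yields $c\le C\delta^{1/2}+C\delta^{-d}\va^\kappa$, where $c>0$ and $C$ are independent of $\delta$ and $\va$. Taking first $\delta$ and then $\va$ small, we reach a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}(i)]
Let $a$ be a point of $\overline\Omega$ farthest from the origin. Then $\Omega\subset B_{|a|}$, and Theorem \ref{thm:local} gives $S_{n,\sigma}(\Omega)<S_+$. A minimizer exists by \cite[Theorem 4]{FJX}.
\end{proof}

\section{Counterexamples}\label{sec:counter}

\begin{proof}[Proof of Theorem \ref{thm:main}(ii)]
Since $F_n(\sigma,\lambda_\sigma)<1$, Proposition \ref{prop:mass}(b) applies to some $\lambda>\lambda_\sigma$. So there is $c_0>0$ with $I_{\R^n_+}[u]\ge S_*\|u\|_q^2+c_0\int x_n^{-2\sigma}u^2$. Put $a=A/\sigma$. A Kelvin transform gives
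\begin{align}
I_{\R^n}[u]&\ge S_*\|u\|_q^2+(a+c_0)\int V_Ru^2&&\text{if $u$ is supported on one side of }\partial B_R,\label{eq:one}\\
I_{\R^n}[u]&\ge S_*\|u\|_q^2+c_0\int V_Ru^2&&\text{if }u\in C_c^\infty(\R^n\setminus\partial B_R).\label{eq:two}
\end{align}
For \eqref{eq:two} we applied the half-space inequality on each side of the hyperplane. We also used that $I_{\R^n}\ge I_{\R^n_+}+I_{\R^n_-}$, and that $\sum\|u_i\|_q^2\ge\|u\|_q^2$ whenever $\sum u_i^2=u^2$.

For an integer $m\ge2$ and $0\le\tau<\frac1{2m}$ let
\[
\Omega_\tau=B_1\setminus\bigcup_{k=1}^{m-1}\big\{\tfrac km\le|x|\le\tfrac km+\tau\big\},\qquad\delta_\tau(x)=\operatorname{dist}(x,\partial\Omega_\tau).
\]
For $\tau>0$ this set has smooth boundary. We will choose, in this order, $m$, a length $l$, a number $L$, and $\tau$.

\emph{Step 1: the case $\tau=0$.} By Lemma \ref{lem:ball}, $W_{B_1}\le(a+\frac{c_0}4)V_1+C_1$. Define $\vartheta\in(0,1)$ by $(1-\vartheta)(a+c_0)=a+\frac{c_0}2$. Add \eqref{eq:one} for $R=1$ with weight $1-\vartheta$ to \eqref{eq:two} for each $R=k/m$ with weight $\vartheta/(m-1)$. For $v\in C_c^\infty(\Omega_0)$ this gives
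\[
I_{B_1}[v]\ge S_*\|v\|_q^2+\int\Big(\frac{c_0}4V_1+\frac{\vartheta c_0}{m-1}\sum_{k=1}^{m-1}V_{k/m}-C_1\Big)v^2 .
\]
If $k/m$ is the radius closest to $|x|$, then $V_{k/m}(x)\ge c\,\big||x|-k/m\big|^{-2\sigma}\ge c\,m^{2\sigma}$. Because $2\sigma>1$, we can fix $m$ so large that half of the middle term exceeds $C_1$. Then, for some $c_1>0$,
\begin{equation}\label{eq:s1}
I_{B_1}[v]\ge S_*\|v\|_q^2+c_1\int\delta_0^{-2\sigma}v^2,\qquad v\in C_c^\infty(\Omega_0).
\end{equation}

\emph{Step 2: functions supported near the boundary.} Let $\tau>0$. Each boundary sphere $\partial B_R$ of $\Omega_\tau$ has a one-sided collar $U\subset\Omega_\tau$ of width $\frac1{8m}$, and these collars are disjoint. In $U$ we have $W_U/V_R\to a$ and $\delta_\tau^{2\sigma}V_R\to1$ as $\delta_\tau\to0$, uniformly in $\tau$. Apply \eqref{eq:one} to each $v1_U$ and use $I_{\Omega_\tau}\ge\sum_UI_U$. We find $l>0$, independent of $\tau$, such that
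\begin{equation}\label{eq:s2}
I_{\Omega_\tau}[v]\ge S_*\|v\|_q^2+\frac{c_0}2\int\delta_\tau^{-2\sigma}v^2
\end{equation}
for all Lipschitz $v$ with compact support in $\Omega_\tau\cap\{\delta_\tau\le l\}$.

\emph{Step 3: gluing.} Write $\delta=\delta_\tau$, and let $\omega=\frac\pi2\min\{1,L^{-1}\log_+(l/\delta)\}$. Let $u\in C_c^\infty(\Omega_\tau)$. Then \eqref{eq:s2} applies to $u\sin\omega$. The function $v=u\cos\omega$ is supported in $\{\delta\ge le^{-L}\}$. There $W_{\Omega_\tau}-W_{B_1}\le C(m,l,L)\tau$ and, for small $\tau$, $\delta_0\le2\delta$. Hence, once $\tau$ is small depending on $L$, \eqref{eq:s1} gives
\[
I_{\Omega_\tau}[v]\ge S_*\|v\|_q^2+\frac{c_1}8\int\delta^{-2\sigma}v^2 .
\]
It remains to estimate the error in \eqref{eq:ims}. With $t=\delta(y)/\delta(x)$ we have
\begin{gather*}
|\omega(x)-\omega(y)|\le\frac\pi{2L}|\log t|,\qquad2|u(x)u(y)|\le t^{1/2}u(x)^2+t^{-1/2}u(y)^2,\\
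t^{1/2}\log^2t\le C\min\{|t-1|,|t-1|^2\},\qquad|t-1|\le|x-y|/\delta(x).
\end{gather*}
Since $1<2\sigma<2$, the error is at most $CL^{-2}\int\delta^{-2\sigma}u^2$, with $C=C(n,\sigma)$. Choosing $L$ large and then $\tau$ small, we obtain $c_2>0$ with
\[
I_{\Omega_\tau}[u]\ge S_*\|u\|_q^2+c_2\int\delta^{-2\sigma}u^2 .
\]
This extends to $\mathring H^\sigma(\Omega_\tau)$ by Fatou's lemma. Since $S_{n,\sigma}(\Omega_\tau)\le S_*=S_+$, the proof is complete.
\end{proof}

\begin{rem}\label{rem:ball}
Let $n\in\{2,3\}$. We have $c_*W_{B_1}\le\lambda V_1$ with $\lambda=c_*|\mathbb S^{n-1}|/\sigma$. As $\sigma\to1$, this $\lambda$ tends to $0$, and so does $F_n(\sigma,\lambda)$. By Proposition \ref{prop:mass}(b) and a Kelvin transform, for $\sigma$ near $1$ we have $S_{n,\sigma}(B_1)=S_*$ and there is no minimizer.
\end{rem}

\begin{rem}\label{rem:rough}
Tile $B_1$, up to a null set, by disjoint open cubes $Z$ with side length $s_Z\le\va\operatorname{dist}(Z,\partial B_1)$, and let $\Omega$ be their union. For $u\in C_c^\infty(\Omega)$, the Sobolev and H\"older inequalities on a cube give $\int_Zu^2\le Cs_Z^{2\sigma}I_Z[u]$. Hence $I_{\R^n}[u]\le(1+C\va^{2\sigma})I_\Omega[u]$. If $\sigma<\sigma_n$ and $\va$ is small, this bounded open set satisfies $S_{n,\sigma}(\Omega)>S_+$.
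\end{rem}

\appendix
\section{Proof of Proposition \ref{prop:tech}}\label{sec:app}

\begin{proof}[Proof of (a)]
In Case A this follows from \cite[Proposition 2.2]{FJW}, which bounds $x_n^{1-2\sigma}\Theta$ by $C(1+|x|)^{2-n-2\sigma}$ and its gradient by $C(1+|x|)^{1-n-2\sigma}$.

In Case B, $G_{\lambda_\sigma}$ is, up to a constant, the Green function of the censored process in $\R^n_+$. By \cite[Theorem 1.1]{CKS} and scaling, the heat kernel of this process is bounded for all $t>0$ by
\[
C\min\Big\{t^{-\frac n{2\sigma}},\frac t{|x-y|^{n+2\sigma}}\Big\}\big(x_ny_nt^{-1/\sigma}\big)^{2\sigma-1}.
\]
Integrating in $t$ gives $G_{\lambda_\sigma}(x,y)\le C(x_ny_n)^{2\sigma-1}|x-y|^{2-n-2\sigma}$. This proves the bound on $\Theta_j$ outside $O_{3/16}$.

For $x\notin O_{1/4}$ and $s=x_n/20$, the ball $B_s(x)$ does not meet $O_{3/16}$. In this ball $(-\Delta)^\sigma\Theta_j(y)=\lambda_\sigma y_n^{-2\sigma}\Theta_j(y)$. Since $2\sigma>1$, the interior estimate \cite[Corollary 2.5]{RS} gives
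\[
s|\nabla\Theta_j(x)|\le C\sup_{B_s(x)}\Theta_j+Cs^{2\sigma}\int_{|y-x|>s}\frac{\Theta_j(y)\,\ud y}{|x-y|^{n+2\sigma}} .
\]
Consider the last term. The region where $y\in O_{3/16}$ or $1+|y|\le(1+|x|)/2$ contributes at most $Cx_n^{2\sigma}(1+|x|)^{1-n-2\sigma}$. Elsewhere $\Theta_j(y)\le C|x-y|^{2\sigma-1}(1+|x|)^{2-n-2\sigma}$. The gradient bound follows.
\end{proof}

\begin{proof}[Proof of (b)]
Let $x,y\notin O_{1/4}$ and $t=y-x$, and suppose that $\ell\le8$ or $|t|\le\ell/4$. Then $1+|x|$ and $1+|y|$ are comparable to $\ell$, and
\begin{equation}\label{eq:diff}
|\Theta_j(x)-\Theta_j(y)|\le C\ell^{2-n-2\sigma}|t|(x_n+|t|)^{2\sigma-2}.
\end{equation}
Indeed, if $|t|\le x_n/2$ we integrate the gradient bound in (a), going around $O_{1/4}$ if necessary. Otherwise we use the bound on $\Theta_j$. The same estimate holds for the limit $\Theta$. Define
\[
k_\Lambda(x_n,t)=\Lambda^{2(2-n-2\sigma)}|t|^{2-n-2\sigma}(x_n+|t|)^{4\sigma-4}.
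\]
By the choice of $\eta$ we have $\int_{\R^n}|t|^{-\eta}k_1\,\ud t=Cx_n^{2\sigma-2-\eta}$, which is integrable near $x_n=0$. Hence, for $\Lambda\ge1$,
\begin{equation}\label{eq:k}
\Lambda^d\int_0^{2\Lambda}\!\!\int_{\R^n}|t|^{-\eta}k_\Lambda\,\ud t\,\ud x_n=C\Lambda^{2-n-2\sigma-\eta}\le C\Lambda^{-2\sigma-\eta}.
\end{equation}

For $\Lambda\ge8$ split the shell $\{\Lambda<\ell\le2\Lambda\}$ into the near part $|t|\le\ell/4$ and the remaining far part. On the shell $\nu=\mu$. In the near part $|x|,|y|>2$, and the density of $\mu$ is at most $Ck_\Lambda$. In the far part it is at most $C\Lambda^{-n-2\sigma}(\Theta(x)^2+\Theta(y)^2)$. Also
\begin{equation}\label{eq:L2}
\Theta(x)^2\le C|x|^{-n}\ \text{ for }|x|\ge2,\qquad\int_{\R^n_+\cap B_{2\Lambda}}\Theta^2\le C\log(2\Lambda) .
\end{equation}
So the integral of $|x-y|^{-\eta}$ over the shell is at most $C\Lambda^{-2\sigma-\eta}\log\Lambda$. After multiplication by $\Lambda^{\gamma+\eta}$, this is summable over dyadic $\Lambda$.

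Pairs outside $O_{1/4}$ with $\ell\le8$ are covered by \eqref{eq:diff} and \eqref{eq:k}. If one point lies in $O_{1/4}$, the other lies outside $O_{3/8}$; then $|x-y|\ge\frac18$, and we use $\Theta\in L^2(O_{1/2})$. Finally, $\nu-\mu$ is a finite measure supported where $\ell\le3$ and $|x-y|\ge\frac12$. This proves the moment bound.

For pairs outside $O_{1/4}$, the majorants above are uniform in $j$, so the densities of $\mu_j$ converge in $L^1$ by dominated convergence. For the remaining pairs we also use that $\Theta_j\to\Theta$ in $L^2(O_{1/2})$.
\end{proof}

\begin{proof}[Proof of (c)]
Write $M=M(h)$ and $N=N(h)$. If $\ell\le8/r$, then $\int_{B_6}[h_{z,r}]\,\ud z\le Cr^{-\eta}|x-y|^{-\eta}N$. By (b), the region $\Lambda\le\ell\le8/r$ contributes at most $C\Lambda^{-\gamma-\eta}r^{-\eta}N$.

The rest is the union of the shells $\{\Lambda'<\ell\le2\Lambda'\}$ with $\Lambda'=R/r$ and $R=8,16,32,\dots$. In the near part we first integrate in $x'$, for fixed $z$ and $t$:
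\[
\int_{|x'|\le2\Lambda'}\frac{|h(z+rx'+rt')-h(z+rx')|}{r|t|}\,\ud x'\le C\Lambda'^{\,d}R^{\gamma+\eta}r^{-\eta}|t|^{-\eta}N .
\]
By \eqref{eq:k}, the near part contributes at most $Cr^{2\sigma}R^{\gamma-2\sigma}N$.

By symmetry, the far part contributes at most
\[
\frac C{r\Lambda'^{\,n+2\sigma+1}}\int_{B_6}\iint_{|x|,|y|\le2\Lambda'}\Theta(x)^2\big(|h(z+rx')|+|h(z+ry')|\big)\,\ud x\,\ud y\,\ud z .
\]
We claim that the triple integral is at most $C\Lambda'^{\,n}R^{1+\gamma}M\log\Lambda'$. For the term with $y'$, integrate in $y$ first and use \eqref{eq:L2}. For the term with $x'$ and $|x|\le2/r$, integrate in $z$ first and use \eqref{eq:L2}. On each annulus $2^i/r<|x|\le2^{i+1}/r$ with $2\le2^i\le R$, the bound $\Theta^2\le C|x|^{-n}$ gives $\int\Theta(x)^2|h(z+rx')|\,\ud x\le C2^{i(1+\gamma)}M$. Summing over $i$ proves the claim.

Thus each shell contributes at most $Cr^{2\sigma}R^{\gamma-2\sigma}\log(R/r)(M+N)$. The sum over $R$ is at most $Cr^\gamma(M+N)$, and $r^\gamma\le\Lambda^{-\gamma-\eta}r^{-\eta}$.
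\end{proof}

\begin{thebibliography}{99}
\small
\bibitem{AR} P. Ahern and W. Rudin, Geometric properties of the gamma function, \emph{Amer. Math. Monthly} 103 (1996), 678--681.
\bibitem{BFL} R. D. Benguria, R. L. Frank and M. Loss, The sharp constant in the Hardy--Sobolev--Maz'ya inequality in the three dimensional upper half-space, \emph{Math. Res. Lett.} 15 (2008), 613--622.
\bibitem{BGR} R. M. Blumenthal, R. K. Getoor and D. B. Ray, On the distribution of first hits for the symmetric stable processes, \emph{Trans. Amer. Math. Soc.} 99 (1961), 540--554.
\bibitem{BBC} K. Bogdan, K. Burdzy and Z.-Q. Chen, Censored stable processes, \emph{Probab. Theory Related Fields} 127 (2003), 89--152.
\bibitem{BN} H. Br\'ezis and L. Nirenberg, Positive solutions of nonlinear elliptic equations involving critical Sobolev exponents, \emph{Comm. Pure Appl. Math.} 36 (1983), 437--477.
\bibitem{CC} H. Chen and R. Chen, On Poincar\'e--Sobolev levels for fractional GJMS operators on hyperbolic space, arXiv:2602.03299.
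\bibitem{CKS} Z.-Q. Chen, P. Kim and R. Song, Two-sided heat kernel estimates for censored stable-like processes, \emph{Probab. Theory Related Fields} 146 (2010), 361--399.
\bibitem{DK} N. De Nitti and T. K\"onig, Critical functions and blow-up asymptotics for the fractional Brezis--Nirenberg problem in low dimension, arXiv:2111.13417.
\bibitem{Dr} O. Druet, Elliptic equations with critical Sobolev exponents in dimension 3, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 19 (2002), 125--142.
\bibitem{DF} B. Dyda and R. L. Frank, Fractional Hardy--Sobolev--Maz'ya inequality for domains, \emph{Studia Math.} 208 (2012), 151--166.
\bibitem{FT} M. M. Fall and R. Y. Temgoua, Existence results for nonlocal problems governed by the regional fractional Laplacian, arXiv:2112.06272.
\bibitem{FJW} R. L. Frank, T. Jin and W. Wang, On the sharp constants in the regional fractional Sobolev inequalities, arXiv:2403.00357.
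\bibitem{FJX} R. L. Frank, T. Jin and J. Xiong, Minimizers for the fractional Sobolev inequality on domains, \emph{Calc. Var. Partial Differential Equations} 57 (2018). Numbering as in arXiv:1707.00131.
\bibitem{He} S. Helgason, \emph{Groups and Geometric Analysis}, Academic Press, 1984.
\bibitem{Lieb} E. H. Lieb, Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities, \emph{Ann. of Math.} 118 (1983), 349--374.
\bibitem{LY} G. Lu and Q. Yang, Explicit formulas of fractional GJMS operators on hyperbolic spaces and sharp fractional Poincar\'e--Sobolev and Hardy--Sobolev--Maz'ya inequalities, arXiv:2310.15973.
\bibitem{MN} R. Musina and A. I. Nazarov, Fractional Hardy--Sobolev inequalities on half spaces, arXiv:1707.02710.
\bibitem{RS} X. Ros-Oton and J. Serra, The Dirichlet problem for the fractional Laplacian: regularity up to the boundary, \emph{J. Math. Pures Appl.} 101 (2014), 275--302.
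\end{thebibliography}

\end{document}
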